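\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\um}{u_{\rm max}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Dynamically emergent correlations in bosons without instantaneous cooling: a steady state with fractal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons in a harmonic trap of frequency $\omega$ whose center switches at random between $+a$ and $-a$, while a bath damps the center of mass at a finite rate $\gamma<\omega$. For every $N$ and every pair interaction, the stationary position distribution is the ground state distribution displaced by a random shift $u$, with an explicit Gaussian broadening of width $O(N^{-1/2})$. The quantum resetting state of Kulkarni, Majumdar and Sabhapandit, which assumes instantaneous cooling, is a limiting case. Our main result is the exact singular structure of the density $h(u)$ of the shift. With $q=\exp(-\pi\gamma/\sqrt{\omega^2-\gamma^2})$, it is smooth outside the set of sums $a(1+q)\sum_{n\ge0}\pm q^n$. For $q<1/2$ this is a Cantor set, and $h$ is singular at all of its points. For $q\ge1/2$ the set fills the support and, apart from at most countably many values of $q$, there is no interval on which $h$ is smooth. We find the exponents of a dense family of these singularities. We also obtain the asymptotics at the edges of the support, which are log-normal with a periodic amplitude. For the ideal gas at large $N$, these features are inherited by the order statistics and the full counting statistics.
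\end{abstract}

\tableofcontents

\section{Introduction}

Trapped Bose gases are among the best controlled many-body systems~\cite{DGPS}. Yet there are few correlated states of these gases, far from equilibrium, in which one can calculate the law of the rightmost particle or of the number of particles in an interval. One way to produce such states is to subject all the particles to the same random drive. The joint probability density function (JPDF) of the positions then often takes the conditionally independent and identically distributed (CIID) form~\cite{BLMS,MS26}
\begin{equation}
P_{\rm st}(x_1,\dots,x_N)=\int du\,h(u)\prod_{j=1}^N p(x_j|u).
\label{ciid}
\end{equation}
The correlations come from the common variable $u$. At large $N$, the scaling functions of many observables are simple transforms of its density $h(u)$.

Kulkarni, Majumdar and Sabhapandit~\cite{KMS} realized \eqref{ciid} in a quantum gas by stochastic resetting~\cite{EM,MSM,RTLG}. Their noninteracting bosons start in the ground state of a trap at $+a$ and evolve unitarily in a trap at $-a$. At rate $r$, the trap is moved back and the gas is cooled instantaneously to the initial state. The common shift is $u=a(2\cos\omega\tau-1)$, with $\tau$ exponentially distributed. Thus $h$ is smooth inside $[-3a,a]$ and has inverse square-root divergences at the two ends. These produce the singularities of the full counting statistics (FCS) found in~\cite{KMS}. Later work treated frequency quenches~\cite{MKMS25}, an interacting condensate in the Thomas--Fermi approximation~\cite{MKMSbec}, and resetting with memory~\cite{dMKM}.

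In all these protocols the reset takes no time. If the gas cools at a finite rate, it is generally still oscillating when the trap moves again, and there is no renewal equation. The case of a trap that simply switches back and forth was left open in~\cite{KMS}. Its classical overdamped version is solved, both without interactions~\cite{SM24} and with them~\cite{MKMSint}. There $h$ is a beta density, singular only at its two edges. An oscillating quantum gas is in the opposite, underdamped, regime.

Here we treat this regime. The trap leaves the position $\pm a$ at rate $r_\pm$, and the center of mass is damped at rate $\gamma<\omega$. By reflection we may assume $0<r_+\le r_-$. We use the notation
\begin{equation}
\Omega=\sqrt{\omega^2-\gamma^2},\quad T=\frac{\pi}{\Omega},\quad q=e^{-\gamma T},\quad
\ell=a(1+q),\quad \nu_\pm=\frac{r_\pm}{\gamma},\quad \nu=\nu_+ .
\label{par}
\end{equation}
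Thus $T$ is half a period, and $q$ is the factor by which an oscillation decays during this time.

The shift turns out to be the position of an underdamped oscillator driven by telegraph noise. The reduction to this oscillator follows the separation of the center of mass due to Kohn and Dobson~\cite{Kohn,Dobson}, and parallels~\cite{SM24,MKMSint}. The difficulty lies in the stationary law of the oscillator. The closest work is that of Dutta, Kundu, Sabhapandit and Basu~\cite{DKSB}, who studied it as an inertial run-and-tumble particle. They determined its support and found a multipeaked density at slow switching, with peaks at the turning points of a deterministic trajectory. Power-law peaks in geometric progression are also known for shot noise~\cite{ITD}, and Cantor sets occur when the noise can switch only at the ticks of a periodic clock~\cite{KF}. For randomly switched flows, singularities of a planar linear system were analyzed in~\cite{BHLM}, and sufficient conditions for regularity were given in~\cite{BT,BB}. To our knowledge, the full singular set, its exponents and the edge behavior of the present problem have not been determined.

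Our results are the following.
\begin{enumerate}
\item For every $N$ and every pair interaction, the stationary JPDF is a mixture of displaced ground state densities [equation \eqref{ness}]. For the ideal gas it is CIID. The state of~\cite{KMS} is recovered in a limit, with the error bound \eqref{limit}.

\item The density $h$ is smooth outside
\begin{equation}
\cK=\Big\{\ell\sum_{n\ge0}\epsilon_n(-q)^n:\ \epsilon_n=\pm1\Big\}.
\label{K}
\end{equation}
If $q\le1/2$, or if $q$ is transcendental, the singular support of $h$ is exactly $\cK$. This is a Cantor set for $q<1/2$. It is the whole support of $h$ for $q\ge 1/2$, that is, for $\gamma/\omega\le \ln2/\sqrt{\pi^2+\ln^22}\approx0.215$.

\item For the same values of $q$, consider a sequence $\epsilon_n$ that changes sign $J$ times and then stays equal to $+1$. At the corresponding point of $\cK$, the local H\"older exponent of $h$ is exactly $\nu-1+J/2$. For every $q$, the density has $j$ continuous derivatives if $\nu>j+1$, and does not if $\nu<j+1$.

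\item The probability of finding $u$ within a distance $\delta$ of an edge of its support decays as $\exp[-\ln^2(1/\delta)/(4\gamma T)]$ to leading order in the exponent. We obtain the full asymptotic form, including a periodic amplitude [equation \eqref{edge}].

\item For the ideal gas at large $N$, the order statistics and the FCS inherit these properties. The single interior singularity of the FCS found in~\cite{KMS} is replaced by a Cantor set or a dense set of singularities.
\end{enumerate}

Section~\ref{s:model} defines the model and derives the steady state. Sections~\ref{s:sing} and~\ref{s:edge} treat the singularities and the edges of $h$. Section~\ref{s:obs} applies the results to observables, and section~\ref{s:sum} concludes.

\section{The model, the protocol, and the steady state}
\label{s:model}

When the trap is at $sa$, with $s=\pm1$, the Hamiltonian is
\begin{equation}
\mathcal H_s=\sum_{j=1}^N\Big[\frac{p_j^2}{2m}+\frac12m\omega^2(x_j-sa)^2\Big]+\sum_{i<j}U(x_i-x_j).
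\end{equation}
The even potential $U$ is arbitrary, provided that a ground state exists. Contact interactions of any strength are allowed. We write $\Psi_0$ for the ground state in a trap centered at the origin, and $\sigma^2=\hbar/(m\omega)$. The protocol has three ingredients.
\begin{enumerate}
\item The gas starts in the ground state of $\mathcal H_+$.
\item The variable $s(t)$ is a Markov process that leaves the state $\pm$ at rate $r_\pm$. Its stationary probabilities are $\pi_\pm=r_\mp/R$, where $R=r_++r_-$.
\item The center of mass $X=N^{-1}\sum_jx_j$, with conjugate momentum $P=\sum_jp_j$, is coupled to a bath at all times.
\end{enumerate}
We describe the bath by the Caldeira--Leggett equation in its completely positive form~\cite{CL,SS},
\begin{equation}
\partial_t\varrho=-\frac i\hbar[\mathcal H_{s(t)},\varrho]-\frac{i\gamma}{\hbar}[X,\{P,\varrho\}]
-\frac{D_P}{\hbar^2}[X,[X,\varrho]]-\frac{D_X}{\hbar^2}[P,[P,\varrho]].
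\label{master}
\end{equation}
Here $D_P=\gamma\Theta Nm\hbar\omega/2$ and $D_X=\gamma\Theta\hbar/(2Nm\omega)$. The factor $\Theta=2\bar n+1\ge1$ is fixed by the thermal occupation $\bar n$ of the bath. The condition for complete positivity, $D_PD_X\ge\hbar^2\gamma^2/4$, is satisfied. The dissipator preserves Bose symmetry and does not depend on the position of the trap.

\subsection{Time evolution for a given history of the trap}

The Hamiltonian is the sum of an oscillator Hamiltonian for $X$ and a relative part that does not depend on $s$. The bath acts only on $(X,P)$, so the relative motion stays in its ground state. By \eqref{master}, the Wigner function of the center of mass obeys
\begin{equation}
\partial_t\mathcal W=-\frac{P}{Nm}\partial_X\mathcal W+\partial_P\big[\big(Nm\omega^2(X-as)+2\gamma P\big)\mathcal W\big]
+D_X\partial_X^2\mathcal W+D_P\partial_P^2\mathcal W .
\end{equation}
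Let $u(t)$ solve
\begin{equation}
\ddot u+2\gamma\dot u+\omega^2u=\omega^2a\,s(t),\qquad u(0)=a,\quad\dot u(0)=0 .
\label{osc}
\end{equation}
In the variables $X-u$ and $P-Nm\dot u$ the drive disappears. In these variables $\mathcal W$ is therefore a centered Gaussian, the same for all histories. Its covariances converge to the solution of
\[
\frac{\Sigma_{XP}}{Nm}+D_X=0,\qquad
Nm\omega^2\Sigma_{XP}+2\gamma\Sigma_{PP}=D_P,\qquad
\frac{\Sigma_{PP}}{Nm}=Nm\omega^2\Sigma_{XX}+2\gamma\Sigma_{XP}.
\]
This gives $\Sigma_{XX}=\sigma^2/(2N)+\delta_N^2$, where $\sigma^2/(2N)$ is the ground state value and
\begin{equation}
\delta_N^2=\frac{\sigma^2}{2N}\Big[\Theta\Big(1+\frac{2\gamma^2}{\omega^2}\Big)-1\Big].
\label{dN}
\end{equation}

\subsection{The steady state}

The response function of \eqref{osc} is
\begin{equation}
K(t)=\frac{\omega^2}{\Omega}e^{-\gamma t}\sin\Omega t,\qquad K(t+T)=-qK(t),\qquad a\int_0^TK(t)\,dt=\ell .
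\label{resp}
\end{equation}
We can couple the switching process to a stationary copy so that the two agree after an almost surely finite time. The two solutions of \eqref{osc} then approach each other exponentially. A two-state chain is reversible, so the stationary chain read backward in time has the same rates. From now on, $s(t)$ denotes the state of the trap a time $t$ \emph{before} the measurement. The shift thus converges in law, jointly with the state of the trap, to
\begin{equation}
u=a\int_0^\infty K(t)\,s(t)\,dt .
\label{u}
\end{equation}

This variable has a density. Indeed, given $s(0)$ and all switching times but the first, the first has a density, and $u$ is a nonconstant analytic function of it. We denote the density of $u$ by $h$, and its density conditioned on $s(0)=\pm$ by $h_\pm$, so that $h=\pi_+h_++\pi_-h_-$. The extreme values come from $s=\pm\,{\rm sgn}\,K$, and switching from one of these histories to the other at a variable time gives all values in between. The support is therefore $[-\um,\um]$, with
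\begin{equation}
\um=a\int_0^\infty|K(t)|\,dt=\frac{\ell}{1-q}=a\coth\frac{\gamma T}{2}.
\end{equation}

Averaging over histories, and using the continuity of translations in $L^1$, we find that the JPDF converges in $L^1$ to
\begin{equation}
P_{\rm st}(x_1,\dots,x_N)=\int du\;h^{(N)}(u)\,\big|\Psi_0(x_1-u,\dots,x_N-u)\big|^2 .
\label{ness}
\end{equation}
Here $h^{(N)}$ is the convolution of $h$ with a centered Gaussian of variance $\delta_N^2$. If we condition on the current position of the trap, $h$ is replaced by $h_\pm$. For $U=0$ we have $|\Psi_0|^2=\prod_j(\pi\sigma^2)^{-1/2}e^{-x_j^2/\sigma^2}$, and \eqref{ness} is of the form \eqref{ciid}.

The renewal equation is replaced by a relation across half a period. By \eqref{resp},
\begin{equation}
u=\xi-qu',\qquad \xi=a\int_0^TK(t)s(t)\,dt,\qquad u'=a\int_0^\infty K(t)s(T+t)\,dt .
\label{split}
\end{equation}
Let $v_\pm(k)=\int e^{iku}h_\pm(u)\,du$ and $v=(v_+,v_-)^{\sf T}$. The Markov property at time $T$ gives
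\begin{equation}
v(k)=M(k)\,v(-qk),\qquad M_{ss'}(k)=\E\big[e^{ik\xi};\,s(T)=s'\,\big|\,s(0)=s\big].
\label{func}
\end{equation}
Hence $v(k)=\lim_{n\to\infty}M(k)M(-qk)\cdots M((-q)^nk)\,(1,1)^{\sf T}$, which determines $h_\pm$. By the Feynman--Kac formula, $M$ is the matrix that gives $f(0)=M(k)f(T)$ for every solution of
\begin{equation}
-\dot f=\big[Q+ikaK(t)S\big]f,\qquad
Q=\begin{pmatrix}-r_+&r_+\\ r_-&-r_-\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\label{ode}
\end{equation}
In particular, $\det M(k)=e^{-RT}\neq0$.

\subsection{The limit of instantaneous resetting}

In~\cite{KMS} measurements are made only while the trap is at $-a$. We therefore condition on $s(0)=-1$. The first switching time $\tau$ is then exponential with rate $r_-$.

Let $G(t)=\int_t^\infty K$. If the trap were at $+a$ for all $t>\tau$, we would have $u=a[2G(\tau)-1]$. At any given time after $\tau$, the probability that $s=-1$ is at most $r_+/R$. This correction to $u$ thus has mean absolute value at most $2\um r_+/R$.

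Next, $G$ solves $\ddot G+2\gamma\dot G+\omega^2G=0$ with $G(0)=1$ and $\dot G(0)=0$. Its energy decreases, so $|\dot G|\le\omega$, and variation of constants gives $|G(t)-\cos\omega t|\le2\gamma t$. Altogether,
\begin{equation}
\E\Big[\,\big|u-a(2\cos\omega\tau-1)\big|\ \Big|\ s(0)=-1\Big]\le\frac{2\um r_+}{R}+\frac{4a\gamma}{r_-}.
\label{limit}
\end{equation}
For small $\gamma$ we have $\um\simeq2a\omega/(\pi\gamma)$. Take $\Theta=1$, $U=0$ and $r_-=r$, and let $\gamma\to0$ with $r_+/\gamma\to0$. Then $\delta_N$ and the right side of \eqref{limit} vanish, and the conditional version of \eqref{ness} becomes the steady state of~\cite{KMS}.

\section{Singularities of the shift distribution}
\label{s:sing}

We first state the result precisely. For a sequence of signs $\epsilon=(\epsilon_0,\epsilon_1,\dots)$, let
\begin{equation}
u_\epsilon=\ell\sum_{n\ge0}\epsilon_n(-q)^n,\qquad J(\epsilon)=\#\{n:\epsilon_{n+1}\ne\epsilon_n\}.
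\end{equation}
This is the shift produced when $s(t)=\epsilon_n$ throughout $nT<t<(n+1)T$. The set $\cK$ of all $u_\epsilon$ is the support of a Bernoulli convolution~\cite{PSS}. For $q<1/2$ it is a Cantor set of dimension $\ln2/(\gamma T)$. For $q\ge1/2$ it equals $[-\um,\um]$.

We call $q$ \emph{nonresonant} if distinct sequences with finite $J$ give distinct points. A coincidence means that $\sum_nd_n(-q)^n=0$ for a nonzero, eventually constant sequence $d_n\in\{0,\pm1\}$. For $q<1/2$ the first nonzero term exceeds the sum of the others. For $q=1/2$ a cancellation would require $d_n$ to alternate forever. Finally, multiplying the sum by $1+q$ gives a nonzero integer polynomial in $q$. Thus every $q\le1/2$ and every transcendental $q$ is nonresonant. By the Gelfond--Schneider theorem~\cite{Baker}, $q=(-1)^{i\gamma/\Omega}$ is transcendental whenever $\gamma/\omega$ is algebraic. In particular, all rational values of $\gamma/\omega$ are covered.

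We measure singularities in the H\"older--Zygmund spaces $C_*^\alpha$, $\alpha\in\mathbb R$. A distribution belongs to $C_*^\alpha$ if its Littlewood--Paley component at frequencies of order $2^j$ has supremum $O(2^{-j\alpha})$. For noninteger $\alpha>0$ this is the usual H\"older space. The local exponent $\alpha(f,u)$ is the supremum of those $\alpha$ for which $f$ agrees near $u$ with an element of $C_*^\alpha$. For example, $|u|^\alpha$ with noninteger $\alpha>-1$ has exponent $\alpha$ at the origin. A bounded function has exponent at least $0$, and a $C^j$ function has exponent at least $j$.

We shall prove three statements.
\begin{itemize}
\item[(A)] For every $q$ and $u$,
\begin{equation}
\alpha(h,u)\ge\nu-1+\tfrac12\inf\{J(\epsilon):u_\epsilon=u\},
\label{lower}
\end{equation}
with $\inf\emptyset=\infty$. In particular, $h$ is $C^\infty$ outside $\cK$.

\item[(B)] For every $q$ we have $v_\pm(k)=O(|k|^{-\nu})$ and
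\begin{equation}
v_+(k)=e^{ika}|k|^{-\nu}\big[\Phi(k)+O(|k|^{-1/2})\big],\qquad\Phi(-qk)=\Phi(k),
\label{decay}
\end{equation}
where $\Phi$ is continuous and has no zeros. Moreover $\alpha(h,a)=\nu-1$. Hence $h\in C^j$ if $\nu>j+1$, $h\notin C^j$ if $\nu<j+1$, and $h$ is unbounded if $\nu<1$.

\item[(C)] Let $q$ be nonresonant, and let $\epsilon_n=+1$ for all large $n$. Then
\begin{equation}
\alpha(h,u_\epsilon)=\nu-1+\tfrac12J(\epsilon).
\label{exponent}
\end{equation}
These points are dense in $\cK$, so the singular support of $h$ is exactly $\cK$. The same holds for $h_s$, with the exponent increased by $1/2$ when $\epsilon_0\ne s$.
\end{itemize}

The proof has three steps. We factorize $M(k)$ at large $k$, determine the decay of $v(k)$, and then follow the singularities through \eqref{func}.

\subsection{The half-period matrix at large $k$}
\label{s:wkb}

Let $\beta(k)=[\pi/(ika\omega^2)]^{1/2}$, with the principal branch. For matrices, the symbol $\simeq$ will mean that each entry equals the displayed entry times $1+O(|k|^{-1/2})$. We show that for large real $|k|$ there is an exact factorization
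\begin{equation}
M(k)=A(k)\begin{pmatrix}q^{\nu_+}e^{ik\ell}&0\\0&q^{\nu_-}e^{-ik\ell}\end{pmatrix}B(k)^{-1},
\label{fact}
\end{equation}
where
\begin{equation}
A\simeq\begin{pmatrix}1&\frac12r_+\beta(-k)\\ \frac12r_-\beta(k)&1\end{pmatrix},\qquad
B\simeq\begin{pmatrix}1&-\frac12r_+\beta(qk)\\ -\frac12r_-\beta(-qk)&1\end{pmatrix}.
\label{AB}
\end{equation}
We also show that $A$ and $B$ are analytic, with the same bounds, in a sector around the positive axis. By Cauchy's estimates, each derivative of an entry then gains a factor $1/|k|$. Negative $k$ follows by complex conjugation. The method is the usual WKB construction along complex paths~\cite{Olver}.

The function $y(t)=a\int_0^tK$ maps $[0,T]$ increasingly onto $[0,\ell]$. Its only critical points there are the two ends, and they are nondegenerate. The inverse $t(y)$ is therefore analytic on $(0,\ell)$, analytic in $\sqrt y$ near $0$, and analytic in $\sqrt{\ell-y}$ near $\ell$. It extends to a rhombus with vertices $0$, $\ell$ and $\ell/2\pm id$, for small $d>0$. Near $0$ and near $\ell$, respectively, $\rho=dt/dy$ satisfies
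\begin{equation}
\rho(y)=(2a\omega^2y)^{-1/2}+O(1),\qquad \rho(y)=[2a\omega^2q(\ell-y)]^{-1/2}+O(1).
\label{rho}
\end{equation}

Equation \eqref{ode} reads $df/dy=-(\rho Q+ikS)f$. Put $f_+=e^{-iky+r_+t}g_1$, $f_-=e^{-iky+r_-t}g_2$ and $c_\pm=r_\pm\rho\,e^{\pm(r_--r_+)t}$. The solution with $(g_1,g_2)=(1,0)$ at the lower vertex $y_*=\ell/2-id$ obeys
\begin{equation}
g_1(y)=1-\int_{y_*}^yc_+g_2\,dy',\qquad g_2(y)=-\int_{y_*}^ye^{2ik(y-y')}c_-g_1\,dy' .
\label{volt}
\end{equation}
As a function of $t$ this solution is entire. We may therefore compute its values at $t=0$ and $t=T$ along the two edges of the rhombus that start at $y_*$.

On these edges, for $|\arg k|$ sufficiently small, $|e^{2ik(y-y')}|\le e^{-c|k||y-y'|}$ with $c>0$. Also $|\rho(y')|\le C|y-y'|^{-1/2}$, because $y$ lies between $y'$ and the singular end of the edge. Hence $\sup|g_2|\le C|k|^{-1/2}\sup|g_1|$. Since $\rho$ is integrable, the iteration of \eqref{volt} converges uniformly for large $|k|$. It gives functions analytic in $k$, with $g_1=1+O(|k|^{-1/2})$.

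We insert this estimate and \eqref{rho} in the second equation of \eqref{volt}. The integrals are dominated by their end points. With relative errors $O(|k|^{-1/2})$, we obtain
\begin{align*}
g_2(0)&\simeq \frac{r_-}{\sqrt{2a\omega^2}}\sqrt{\frac{\pi}{2ik}}=\tfrac12r_-\beta(k),\\
e^{(r_--r_+)T}g_2(\ell)&\simeq-\frac{r_-}{\sqrt{2a\omega^2q}}\sqrt{\frac{\pi}{-2ik}}=-\tfrac12r_-\beta(-qk).
\end{align*}
We define the first column of $A$ as $f(0)$, and the first column of $B$ as $q^{\nu_+}e^{ik\ell}f(T)$. They have the form \eqref{AB}. The second columns are obtained in the same way, starting from the upper vertex, with the labels $\pm$ exchanged and $k$ replaced by $-k$. The relation $f(0)=Mf(T)$ for these two solutions is \eqref{fact}.

Now set $w=A^{-1}v$. Equation \eqref{func} becomes, for $\epsilon=\pm$ and large $|k|$,
\begin{equation}
w_\epsilon(k)=q^{\nu_\epsilon}e^{i\epsilon k\ell}\sum_{\epsilon'=\pm}C_{\epsilon\epsilon'}(k)\,w_{\epsilon'}(-qk),
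\label{wrec}
\end{equation}
where
\begin{equation}
C(k)=B(k)^{-1}A(-qk)\simeq\begin{pmatrix}1&r_+\beta(qk)\\ r_-\beta(-qk)&1\end{pmatrix}.
\label{C}
\end{equation}
The contributions of $A$ and $B$ to the off-diagonal entries add rather than cancel. They are the two halves of the stationary phase integral over a switch near the zero of $K$ at $t=T$.

\subsection{Decay of the characteristic function}
\label{s:decay}

Let $W_\epsilon(k)=|k|^\nu e^{-i\epsilon ka}w_\epsilon(k)$. Since $\ell=a+qa$, the phases of the diagonal terms in \eqref{wrec} cancel:
\begin{equation}
W_\epsilon(k)=q^{\nu_\epsilon-\nu}\,W_\epsilon(-qk)+O(|k|^{-1/2})\,\|W(-qk)\| .
\label{Wrec}
\end{equation}
The errors are summable along geometric sequences, and $q^{\nu_\epsilon-\nu}\le1$. Hence $W$ is bounded, and so $w$ and $v$ are $O(|k|^{-\nu})$. It also follows that
\[
\Phi(k)=\lim_{n\to\infty}W_+\big((-q)^{-n}k\big)
\]
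exists locally uniformly for $k\ne0$, and that $W_+=\Phi+O(|k|^{-1/2})$. With $v=Aw$ this proves \eqref{decay}. If $r_+<r_-$, then $q^{\nu_--\nu}<1$, and \eqref{Wrec} gives in addition
\begin{equation}
w_-(k)=O(|k|^{-\nu-\eta})\quad\text{for some }\eta>0 .
\label{wminus}
\end{equation}

To show that $\Phi$ has no zeros, it is enough to prove $|v_+(k)|\ge c|k|^{-\nu}$ for large $|k|$. We distinguish two cases.

\emph{Case $r_+<r_-$.} The vector with components $f_s(t)=\E[\exp(ika\int_t^\infty Ks)\,|\,s(t)=s]$ solves \eqref{ode}, and $f(nT)=v((-q)^nk)$. Let $\Delta=r_-|f_+|^2-r_+|f_-|^2$. The terms containing $k$ and the cross terms drop out of its derivative, and \eqref{ode} gives
\begin{equation}
\frac{d}{dt}\big(e^{-2r_+t}\Delta\big)=-2r_+(r_--r_+)e^{-2r_+t}|f_-|^2\le0 .
\end{equation}
Thus $r_-|v_+(k)|^2\ge\Delta(0)\ge q^{2n\nu}\Delta(nT)$. Since $v(0)=(1,1)^{\sf T}$, we have $\Delta(nT)\ge(r_--r_+)/2$ once $q^n|k|$ is below a fixed constant. The smallest such $n$ gives the desired bound.

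\emph{Case $r_+=r_-$.} The vector $v(k)$ never vanishes, because $\det M\ne0$ and $v\neq0$ near $k=0$. Equation \eqref{Wrec} now gives $\|W(k)\|\ge(1-C|k|^{-1/2})\|W(-qk)\|$. Hence $\|W\|$ is bounded below at large $|k|$. By symmetry $v_-=\overline{v_+}$, and the bound follows.

\subsection{Propagation of the singularities}
\label{s:prop}

We use two properties of local exponents. The first is immediate from the definition. The second is the standard mapping and locality property of pseudodifferential operators on Zygmund spaces~\cite[Ch.~13]{Taylor}.
\begin{itemize}
\item The exponent of a sum is at least the smaller of the two exponents. It equals the smaller one if they differ.
\item Let $\mu(k)$ be smooth, with $|\mu^{(j)}(k)|\le C_j(1+|k|)^{-b-j}$ for all $j$. Multiplying a Fourier transform by $\mu$ raises the exponent at every point by at least $b$. It raises it by exactly $b$ if also $|\mu(k)|\ge c|k|^{-b}$ at large $|k|$.
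\end{itemize}
Changing a Fourier transform on a bounded set of $k$ adds a smooth function, so only large $|k|$ matters.

Let $F_\pm$ be the distribution whose Fourier transform is $w_\pm$, cut off smoothly at small $|k|$. Write $\alpha_\pm(u)=\alpha(F_\pm,u)$. Since $w=A^{-1}v$ and $w=O(|k|^{-\nu})$,
\begin{equation}
\alpha_\pm(u)=\infty\quad\text{for }|u|>\um,\qquad\alpha_\pm(u)\ge\nu-1\quad\text{for all }u .
\label{apriori}
\end{equation}
The operation $w(k)\mapsto e^{i\epsilon k\ell}w(-qk)$ moves a singularity from $u'$ to $\epsilon\ell-qu'$. The diagonal entries of $C$ satisfy the second property, including the lower bound, with $b=0$. The off-diagonal entries do so with $b=1/2$. The same is true of $A$. Equation \eqref{wrec} and the relation $v=Aw$ therefore give
\begin{align}
\alpha_\epsilon(\epsilon\ell-qu')&\ge\min\{\alpha_\epsilon(u'),\ \alpha_{-\epsilon}(u')+\tfrac12\},\label{arec}\\
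\alpha(h_s,u)&\ge\min\{\alpha_s(u),\ \alpha_{-s}(u)+\tfrac12\},\label{hs}\\
\alpha(h,u)&\ge\min\{\alpha_+(u),\ \alpha_-(u)\}.\label{ht}
\end{align}
Each of these is an equality whenever the two numbers in braces differ.

\emph{Proof of (A).} Suppose that $\alpha_{\epsilon_0}(u_0)<\infty$. Define $u_1$ by $u_0=\epsilon_0\ell-qu_1$, and choose a sign $\epsilon_1$ that attains the minimum in \eqref{arec}. Repeating this step produces sequences $\epsilon_n$ and $u_n$ such that
\[
\alpha_{\epsilon_n}(u_n)+\tfrac12\#\{j<n:\epsilon_{j+1}\ne\epsilon_j\}\le\alpha_{\epsilon_0}(u_0)\qquad\text{for all }n .
\]
By the first part of \eqref{apriori}, the $u_n$ are bounded, and hence $u_0=u_\epsilon$. By the second part, $\nu-1+J(\epsilon)/2\le\alpha_{\epsilon_0}(u_0)$. We conclude that
\begin{equation}
\alpha_{s}(u)\ge\nu-1+\tfrac12\inf\{J(\epsilon):u_\epsilon=u,\ \epsilon_0=s\}.
\label{lowers}
\end{equation}
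With \eqref{ht} this is \eqref{lower}. On the open complement of $\cK$ the exponent is infinite everywhere, so $h$ is smooth there. By \eqref{hs}, so are $h_\pm$.

\emph{Proof of (B).} It remains to find the exponent at $a$. For a smooth function $g$ with compact support in $(0,\infty)$, section~\ref{s:decay} gives, as $\lambda\to\infty$,
\begin{equation}
\int w_+(k)e^{-ika}g(k/\lambda)\,dk=\lambda^{1-\nu}\Big[\int k^{-\nu}\Phi(\lambda k)g(k)\,dk+o(1)\Big].
\label{test}
\end{equation}
The left side is $2\pi$ times the value at $a$ of a component of $F_+$ at frequencies of order $\lambda$. The part of $F_+$ away from $a$ contributes less than any power of $1/\lambda$. If $\alpha_+(a)>\nu-1$, the left side would therefore be $o(\lambda^{1-\nu})$. But for $\lambda=q^{-2n}$ we have $\Phi(\lambda k)=\Phi(k)$, and we can choose $g$ so that the integral on the right is nonzero. Hence
\begin{equation}
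\alpha_+(a)=\nu-1 .
\label{seed}
\end{equation}
A sequence with $\epsilon_0=-1$ and $u_\epsilon=a$ must change sign, since the constant one gives $-a$. Thus $\alpha_-(a)\ge\nu-1/2$ by \eqref{lowers}, and equality in \eqref{ht} gives $\alpha(h,a)=\nu-1$. For $\nu>j+1$, the function $k^jv(k)$ is integrable, so $h\in C^j$. For $\nu<j+1$, the exponent at $a$ is smaller than $j$. This excludes $h\in C^j$, and for $j=0$ it excludes boundedness.

\emph{Proof of (C).} Let $u_n$ be the point given by the shifted sequence $(\epsilon_n,\epsilon_{n+1},\dots)$. Since $q$ is nonresonant, no other sequence with finite $J$ gives this point. By \eqref{lowers}, $\alpha_{-\epsilon_n}(u_n)=\infty$ for every $n$.

For large $n$ we have $u_n=a$ and $\epsilon_n=+1$, so $\alpha_{\epsilon_n}(u_n)=\nu-1$ by \eqref{seed}. We now apply \eqref{arec} repeatedly, decreasing $n$ to $0$. At each step exactly one of the two numbers in braces is finite, so equality holds. Each change of sign adds $1/2$, and we find $\alpha_{\epsilon_0}(u_\epsilon)=\nu-1+J(\epsilon)/2$. Equality in \eqref{ht} and \eqref{hs} gives the exponents of $h$ and $h_s$. Finally, the singular support is closed, contains all these points, and lies in $\cK$ by (A). It therefore equals $\cK$.

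\medskip
The points with $J=1$ in (C) are $u=-a+2a(-q)^n$, $n\ge1$. They are the turning points of the motion after a single switch, to which the peaks of~\cite{DKSB} were attributed. For nonresonant $q$, the density is unbounded near each of them if $\nu<1/2$, and continuous there if $\nu>1/2$. In the resetting limit $q\to1$, $\nu\to0$, they approach $-3a$ and $a$ at fixed $n$, and their exponent tends to $-1/2$. These are the two edge divergences of~\cite{KMS}. The points with $J\ge2$ arise from further switches made at turning points.

\section{Behavior at the edges of the support}
\label{s:edge}

To come close to $\um$, the trap must switch near many consecutive zeros of $K$. Define
\begin{equation}
\lambda_0=\frac{\pi r_+r_-e^{-RT}}{a\omega^2\sqrt q},
\end{equation}
and parametrize a small distance $\delta$ by the large real solution $n$ of $\lambda_0\delta=nq^{2n}$. We show that, for every $q$,
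\begin{equation}
{\rm Prob}(u\ge\um-\delta)=\varphi(n)\,\frac{e^{n}q^{n^2}}{\sqrt{2\pi n}}\,[1+o(1)]\qquad\text{as }\delta\to0,
\label{edge}
\end{equation}
where $\varphi$ is positive, analytic and periodic with period $1$. Since $n\sim\ln(1/\delta)/(2\gamma T)$, this implies
\begin{equation}
\ln{\rm Prob}(u\ge\um-\delta)\sim-\frac{\Omega}{4\pi\gamma}\ln^2\frac1\delta .
\label{edgelog}
\end{equation}
The proof does not use $r_+\le r_-$. Hence the same formulas hold at the lower edge, with its own function $\varphi$. Asymptotics of this type go back to de Bruijn's work on Mahler's partition problem~\cite{dB}.

\subsection{The Laplace transform}

For ${\rm Re}\,\lambda>0$, let
\[
\cL_s(\lambda)=\E[e^{-\lambda(\um-u)}\,|\,s(0)=s],\qquad
\tilde\cL_s(\lambda)=\E[e^{-\lambda(\um+u)}\,|\,s(0)=s].
\]
By \eqref{split}, $\um-u=(\ell-\xi)+q(\um+u')$. Therefore
\begin{equation}
\cL(\lambda)=\Gamma(\lambda)\,\tilde\cL(q\lambda),\qquad
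\Gamma_{ss'}(\lambda)=\E[e^{-\lambda(\ell-\xi)};\,s(T)=s'\,|\,s(0)=s].
\end{equation}
All estimates below are for large $|\lambda|$, uniformly in any sector $|\arg\lambda|\le\theta<\pi/2$.

We decompose a history on $[0,T]$ according to its visits to the state $-$. Relative to the weight $e^{-r_+T}=q^{\nu_+}$ of the history with no visit, a visit $(t,t')$ carries the factor
\[
\exp\big\{-2\lambda[y(t')-y(t)]-(r_--r_+)(t'-t)\big\},
\]
times the rates of its switches. The zeros of $K$ are simple, so $y(t')-y(t)\ge c(t'-t)^2$. Integrating the modulus of this factor over the length of a visit therefore gives $O(|\lambda|^{-1/2})$. Histories with $j\ge1$ visits that touch neither $0$ nor $T$ are thus smaller by a factor $(C|\lambda|^{-1/2})^j$ than the terms we keep, and their sum is a relative error $O(|\lambda|^{-1/2})$.

Let $b(\lambda)=[\pi/(\lambda a\omega^2)]^{1/2}$. By Laplace's method, a visit starting at $0$ contributes $r_-b(\lambda)/2$, and a visit ending at $T$ contributes $r_+b(q\lambda)/2$. Both have relative errors $O(|\lambda|^{-1/2})$. A visit covering the whole interval is exponentially small, as is the effect of requiring that these two visits do not overlap. Hence, entry by entry,
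\begin{equation}
\Gamma(\lambda)\simeq q^{\nu_+}\begin{pmatrix}1\\ \frac12r_-b(\lambda)\end{pmatrix}\begin{pmatrix}1&\frac12r_+b(q\lambda)\end{pmatrix}.
\end{equation}

We introduce the rescaled vectors and the projector
\[
z=\begin{pmatrix}\cL_+\\ 2\cL_-/(r_-b)\end{pmatrix},\qquad
\tilde z=\begin{pmatrix}\tilde\cL_-\\ 2\tilde\cL_+/(r_+b)\end{pmatrix},\qquad
\Pi=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
Then $z(\lambda)=q^{\nu_+}r_+b(q\lambda)[\Pi+O(|\lambda|^{-1/2})]\,\tilde z(q\lambda)$. The same relation holds with $z$ and $\tilde z$ exchanged and $+$ replaced by $-$. Combining the two gives
\begin{equation}
z(\lambda)=\frac{\lambda_0}{q\lambda}\big[\Pi+O(|\lambda|^{-1/2})\big]\,z(q^2\lambda).
\end{equation}
The scalar factor is removed by the function
\[
E(\lambda)=\exp\Big[-\frac{\ln^2(\lambda/\lambda_0)}{4\gamma T}\Big],\qquad\text{which satisfies}\quad
\frac{E(\lambda)}{E(q^2\lambda)}=\frac{\lambda_0}{q\lambda}.
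\]
Thus $Z=z/E$ obeys $Z(\lambda)=[\Pi+O(|\lambda|^{-1/2})]Z(q^2\lambda)$.

The projector has norm one and the errors are summable along geometric sequences, so $Z$ is bounded. Both $(1-\Pi)Z(\lambda)$ and $\Pi[Z(\lambda)-Z(q^2\lambda)]$ are then $O(|\lambda|^{-1/2})$. It follows that
\[
Z(\lambda)=\psi(\lambda)(1,1)^{\sf T}+O(|\lambda|^{-1/2}),
\]
where $\psi$ is analytic for ${\rm Re}\,\lambda>0$ and $\psi(q^2\lambda)=\psi(\lambda)$. For real $\lambda$ the components of $Z$ are positive. At each step the smaller one decreases at most by a factor $1-C\lambda^{-1/2}$, so $\psi>0$ on the positive axis. Averaging over $s(0)$, we arrive at
\begin{equation}
\Lambda(\lambda):=\E\,e^{-\lambda(\um-u)}=\pi_+E(\lambda)\big[\psi(\lambda)+O(|\lambda|^{-1/2})\big].
\label{lap}
\end{equation}

\subsection{Inversion}

Choose $\lambda=\lambda_0q^{-2n}$, so that $\lambda\delta=n$ and $E(\lambda)=q^{n^2}$. Let $\E_\lambda$ denote the average with the additional weight $e^{-\lambda(\um-u)}/\Lambda(\lambda)$, and set $Y=\lambda(\um-u)-n$. Then
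\begin{equation}
{\rm Prob}(u\ge\um-\delta)=\Lambda(\lambda)\,e^n\,\E_\lambda\big[e^Y;\,Y\le0\big].
\label{tilt}
\end{equation}
By \eqref{lap}, uniformly for bounded real $\theta$,
\[
\E_\lambda e^{i\theta Y}=e^{-in\theta}(1-i\theta)^{-n}
\Big[e^{-\ln^2(1-i\theta)/(4\gamma T)}\,\frac{\psi(\lambda(1-i\theta))}{\psi(\lambda)}+O(\lambda^{-1/2})\Big].
\]
The bracket is bounded. It tends to $1$ as $\theta\to0$ and $n\to\infty$, because $\psi$ is continuous and periodic in $\ln\lambda$. On bounded intervals the prefactor is at most $e^{-cn\theta^2}$ in modulus. At $\theta=\theta'/\sqrt n$ it tends to $e^{-\theta'^2/2}$. Fourier inversion and dominated convergence therefore give
\begin{equation}
\sqrt{2\pi n}\;\E_\lambda\,g(Y)\to\int g(y)\,dy
\label{llt}
\end{equation}
for every continuous integrable $g$ whose Fourier transform has compact support.

The function $e^y\mathbf 1_{y\le0}$ can be bounded above and below by two such functions whose integrals differ arbitrarily little~\cite{GV}. As in the standard proof of local limit theorems~\cite{Stone}, \eqref{llt} then holds for this function too. Its integral is $1$. Inserting this and \eqref{lap} in \eqref{tilt} proves \eqref{edge}, with $\varphi(n)=\pi_+\psi(\lambda_0q^{-2n})$.

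\section{Observables}
\label{s:obs}

\subsection{Center of mass and correlation functions}

For any interaction, the center of mass in the steady state is the sum of $u$ and an independent Gaussian of variance $\Sigma_{XX}=O(1/N)$. Its law therefore converges to $h$ as $N\to\infty$. By \eqref{ness}, the average density is the ground state density convolved with $h^{(N)}$, and
\begin{equation}
\langle x_ix_j\rangle-\langle x_i\rangle\langle x_j\rangle=C^{(0)}_{ij}+\delta_N^2+{\rm Var}(u).
\end{equation}
Here $C^{(0)}_{ij}$ is the covariance in the ground state, which contains all the dependence on $U$.

To compute ${\rm Var}(u)$, we use ${\rm Cov}(s(0),s(t))=4\pi_+\pi_-e^{-Rt}$ and $\int_0^\infty Ke^{-Rt}dt=\omega^2/(R^2+2\gamma R+\omega^2)$. They give
\[
c:={\rm Cov}(u,as)=\frac{4\pi_+\pi_-a^2\omega^2}{R^2+2\gamma R+\omega^2},\qquad{\rm Cov}(\dot u,as)=Rc .
\]
Multiplying \eqref{osc} by $\dot u$ and by $u-\langle u\rangle$ and averaging yields $2\gamma\langle\dot u^2\rangle=\omega^2Rc$ and $\omega^2{\rm Var}(u)=\langle\dot u^2\rangle+\omega^2c$. We obtain the usual variance of a linear oscillator with exponentially correlated forcing,
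\begin{equation}
{\rm Var}(u)=\frac{2a^2r_+r_-\,\omega^2(R+2\gamma)}{\gamma R^2(R^2+2\gamma R+\omega^2)} .
\end{equation}
It does not depend on $N$, so the emergent correlations survive in the thermodynamic limit.

\subsection{Order and gap statistics}

We now take $U=0$ and use the CIID structure as in~\cite{BLMS,KMS}. Each position is the sum of $u$, a common Gaussian of variance $\delta_N^2\to0$, and an independent Gaussian of variance $\sigma^2/2$. The order statistics of the independent parts concentrate as $N\to\infty$. Let $x_{(j)}$ be the $j$-th position from the right. For $j/N\to\zeta\in(0,1)$ we have, in law,
\begin{equation}
x_{(j)}-\sigma\,{\rm erfc}^{-1}(2\zeta)\to u,\qquad x_{(1)}-\sigma\sqrt{\ln N}\to u .
\end{equation}
The limiting density of the rightmost particle, and of every particle in the bulk, is thus a translate of $h$. Statements (A)--(C) and the edge law \eqref{edge} apply to it directly. The gaps do not depend on a common shift, so they have their ground state distribution.

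\subsection{Full counting statistics}

Let $N_L$ be the number of particles in $[-L,L]$, again for $U=0$. By the law of large numbers, $N_L/N$ converges in law to $\kappa_L(u)$, where
\begin{equation}
\kappa_L(u)=\frac12\Big[{\rm erf}\Big(\frac{L-u}{\sigma}\Big)+{\rm erf}\Big(\frac{L+u}{\sigma}\Big)\Big].
\end{equation}
This function is even, and $\kappa_L'(u)<0$ for $u>0$. The limiting density of $N_L/N$ is therefore
\begin{equation}
H(\kappa)=\frac{h(u)+h(-u)}{|\kappa_L'(u)|},\qquad\kappa=\kappa_L(u),\quad u>0 .
\label{H}
\end{equation}
It is supported between $\kappa_{\rm min}=\kappa_L(\um)$ and $\kappa_{\rm max}=\kappa_L(0)$. Since $\cK=-\cK$, statement (A) shows that $H$ is smooth on $\kappa<\kappa_{\rm max}$ outside $\kappa_L(\cK)$.

Now let $q$ be nonresonant, and let $\epsilon$ be as in (C). Then $u_\epsilon\ne0$, since otherwise $u_\epsilon=u_{-\epsilon}$. We must check that the two terms in \eqref{H} cannot cancel each other's singularities. For $r_+=r_-$ they are equal. For $r_+<r_-$, we apply the proof of (C) to the sequence $-\epsilon$ and use \eqref{wminus}. This gives
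\[
\alpha(h,-u_\epsilon)\ge\tfrac12J(\epsilon)+\nu-1+\eta>\alpha(h,u_\epsilon),
\]
so the two exponents differ. A smooth change of variable and a smooth nonzero factor preserve exponents. In both cases, therefore,
\begin{equation}
\alpha\big(H,\kappa_L(u_\epsilon)\big)=\nu-1+\tfrac12J(\epsilon).
\end{equation}

The FCS thus has the following properties.
\begin{itemize}
\item For $q<1/2$, its singular set is the Cantor set $\kappa_L(\cK)$, apart from the end point $\kappa_{\rm max}$.
\item For nonresonant $q\ge1/2$, it is not $C^\infty$ on any subinterval of its support.
\item For every $q$, the limiting probability of $\kappa\le\kappa_{\rm min}+\delta$ obeys \eqref{edgelog}. This replaces the inverse square-root divergence at $\kappa_{\rm min}$ found for instantaneous resetting.
\end{itemize}

\section{Summary and Outlook}
\label{s:sum}

We have obtained the steady state of a Bose gas in a randomly switching trap that cools at a finite rate, for any number of particles and any pair interaction. The state produced by instantaneous resetting is a limit of it. Away from this limit, the gas remembers many earlier switches, and those made at turning points of its oscillation leave singularities in the law of the common shift. They lie on the support of a Bernoulli convolution, and each additional switch raises the exponent by one half. For nonresonant $q$, the singular set changes from a Cantor set to the whole support at $q=1/2$. At the edges, the power laws of the resetting and overdamped problems are replaced by a log-normal decay. For $r_+=r_-$, all statements about $h$ also describe the stationary position of the underdamped run-and-tumble particle of~\cite{DKSB}.

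Several questions remain. For the countably many resonant values of $q>1/2$, we have proved (A), (B) and the edge law, but not (C). In that case different histories reach the same point, and one would have to exclude cancellations between them. We have no closed forms for the periodic amplitudes $\Phi$ and $\varphi$. The singularities belong to the $N\to\infty$ scaling functions; at finite $N$ the center-of-mass distribution is smoothed on the scale $N^{-1/2}$. It would also be of interest to treat a bath that acts on the relative motion, or an anharmonic trap, where the half period depends on the amplitude and the exact self-similarity \eqref{func} is lost.

\end{document}
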